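\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\date{}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}
\newenvironment{pf}{\par\noindent{\bf proof.} }{\quad(q.e.d.)\par\vspace{2mm}}
\renewcommand{\labelenumi}{\textup{\arabic{enumi})}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\modR}{\mathrm{mod}\,R}
\newcommand{\smodR}{\underline{\mathrm{mod}}\,R}
\newcommand{\pKer}{\underline{\mathrm{Ker}}\,}
\newcommand{\pCok}{\underline{\mathrm{Cok}}\,}
\newcommand{\HH}{\mathrm{H}}

\begin{document}
\begin{center}
{\large\bf Representation by monomorphisms through clearing denominators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
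\end{center}

\begin{center}{\bf Abstract}\end{center}

{\small Let $R$ be a commutative Noetherian ring with Gorenstein total ring
of fractions. A theorem of Kato identifies the homomorphisms that are
projective-stably equivalent to monomorphisms with those having torsionless
kernel. We prove it by extending linear forms from the kernel and clearing
denominators. We obtain all seven conditions of the theorem, as well as its
converse and the uniqueness of the perfect representative.}

\vspace{5mm}

2020 Mathematics Subject Classification: 13C60, 13D02, 16D90

\section{Introduction}

Let $R$ be a commutative Noetherian ring and $Q$ its total ring of fractions.
Write $\modR$ for the category of finitely generated $R$-modules, and $\smodR$
for its quotient by the maps that factor through projective modules.
A map that becomes invertible in $\smodR$ is a {\em stable isomorphism}.
Maps $f:A\to B$ and $f':A'\to B'$ are {\em projective-stably equivalent} when
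$\beta f=f'\alpha$ holds in $\smodR$ for some stable isomorphisms
$\alpha:A\to A'$ and $\beta:B\to B'$. When the class of $f$ contains an
injective map, $f$ is {\em represented by monomorphisms}, or {\em rbm}.

This notion goes back to Auslander and Bridger \cite{AB}. Our subject is the
following criterion of Kato \cite[Theorem 4.10]{K}, whose complete statement
has five more equivalent conditions.
\begin{quote}
Theorem~\ref{main}: When $Q$ is Gorenstein, the rbm morphisms are exactly
those whose kernel is torsionless, that is, embeds in a free module.
\end{quote}

Kato's proof embeds $\smodR$ in a homotopy category and finds the obstruction
to being rbm in the cohomology of a mapping cone. A study of the maps
$\Tr\Omega\Tr\Omega M\to M$ then gives a criterion in terms of a
``pseudo-kernel''. To reach the actual kernel, one shows that torsionless
modules are closed under extensions.

The closest later work, and the simplest earlier proof we know, is Otake's.
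He gave a short proof that $f$ is rbm exactly when $\Ker f$ meets
$\Ker(A\to A^{**})$ trivially \cite[Theorem 3.3]{O}. He then derived Kato's
theorem \cite[Corollary 3.8]{O}, again by way of the pseudo-kernel, from three
further results: a general theorem on the grade of $\Ker\Ext^1_R(f,R)$, proved
with transposes and two long exact sequences of $\Ext$ \cite[Theorem 3.6]{O};
a grade estimate of Auslander and Bridger; and the closure of torsionless
modules under extensions.

Our point is that the monomorphism can be written down from the kernel itself.
The hypothesis makes $Q$ an injective $R$-module. So an embedding
$j:\Ker f\to R^n$ extends to a map $g:A\to Q^n$, and $sg(A)\subset R^n$ for
some non-zero-divisor $s$. Then
\[ \binom{f}{sg}:A\longrightarrow B\oplus R^n \]
is injective, because $sg$ restricts to $sj$ on $\Ker f$. This is the whole of
the difficult implication. It uses no pseudo-kernel, transpose, grade estimate
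or closure under extensions. Below we run the argument for one linear form at
a time, which also computes the obstruction when it does not vanish.

The ingredients are old. Proposition~\ref{crit} is the criterion of Kato and
Otake, with essentially Otake's proof. Clearing denominators is the classical
way to embed a finitely generated torsion-free module over a domain in a free
module. Lemma~\ref{key} is a form of the known fact that, for Gorenstein $Q$,
finitely generated torsion-free modules are torsionless; see \cite{V} and
\cite[Lemma 4.1]{Y}. What we contribute is the observation that this device,
applied to the inclusion $\Ker f\subset A$, replaces the homological part of
both earlier proofs. Only textbook facts are used without proof.

\section{Preliminaries}

Apart from $Q$ and modules over it, all modules are finitely generated.
We do not need the assumption of \cite{K} that $R$ is semiperfect.
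The syzygy $\Omega M$ is the kernel of an epimorphism from a projective module
onto $M$; by Schanuel's lemma it is well defined in $\smodR$.
Put $M^*=\Hom_R(M,R)$ and
\[ t(M)=\bigcap_{u\in M^*}\Ker u=\Ker(M\to M^{**}). \]
The module $M$ is {\em torsionless} when $t(M)=0$. The next lemma is standard;
compare \cite[Lemma 6.1]{MZ}.

\begin{Lem}\label{t}
\leavevmode
\begin{enumerate}
\item A map $f:A\to B$ restricts to a map $t(f):t(A)\to t(B)$, and this makes
$t$ a functor from $\smodR$ to $\modR$.
\item For each $A$ there is a map $\epsilon:A\to P$ with $P$ projective and
$\epsilon^*$ surjective. Every such map has kernel $t(A)$.
\end{enumerate}
In particular, the torsionless modules are the submodules of projective
modules, and being torsionless is invariant under stable isomorphism.
\end{Lem}

\begin{pf}
1) If $x\in t(A)$ and $u\in B^*$, then $u(f(x))=0$ because $uf\in A^*$.
So $t$ is an additive functor on $\modR$. It vanishes on $R$, hence on
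projective modules and on the maps that factor through them.

2) Take the map $A\to R^n$ whose components are generators of $A^*$.
For any $\epsilon$ as stated, every $u\in A^*$ factors through $\epsilon$,
so $\Ker\epsilon\subset t(A)$. Also $\epsilon(t(A))\subset t(P)=0$.
\end{pf}

The rest of this section serves only the conditions of Kato's theorem that are
themselves phrased in terms of complexes. The definitions are those of
\cite{K0,K}.

A {\em standard resolution} of $A$ is a cochain complex $F_A$ of projective
modules with two properties: its part in degrees $\le0$ is a projective
resolution of $A$, and its $R$-dual is exact at $(F_A^i)^*$ for all $i\ge0$.
One is obtained by splicing a projective resolution of $A$ with the dual of a
projective resolution of $A^*$. Lifting $f:A\to B$ and $f^*$ to these
resolutions gives a chain map $f^\bullet:F_A\to F_B$. Its mapping cone
$C=C(f)$ has
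\[ C^i=F_A^{i+1}\oplus F_B^i,\qquad d_C^i(x,y)=(-dx,\ f^{i+1}x+dy). \]
The {\em pseudo-kernel} and the {\em pseudo-cokernel} of $f$ are
\[ \pKer f=\Cok d_C^{-2},\qquad \pCok f=\Cok d_C^{-1}. \]
Our arguments apply to every choice of $F_A$, $F_B$ and $f^\bullet$.
The definitions give an exact sequence
\begin{equation}\label{four}
0\to \HH^{-1}(C)\to\pKer f\to C^0\to\pCok f\to0.
\end{equation}

\begin{Lem}\label{cone}
Let $f:A\to B$ be any morphism.
\begin{enumerate}
\item $\HH^{-1}(C(f))\cong\Ker f\cap t(A)$.
\item $\Ker f$ embeds in $\pKer f$.
\end{enumerate}
\end{Lem}

\begin{pf}
1) The differential $F_A^0\to F_A^1$ induces a map $\epsilon:A\to F_A^1$.
Exactness of the dual complex at $(F_A^0)^*$ says that $\epsilon^*$ is
surjective. Hence $\HH^0(F_A)=\Ker\epsilon=t(A)$, and likewise for $B$.
Since $\HH^{-1}(F_B)=0$, the cohomology sequence of the cone identifies
$\HH^{-1}(C)$ with the kernel of $t(f):t(A)\to t(B)$.

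2) Let $C'$ be the cone of the part of $f^\bullet$ in degrees $\le0$.
Its cohomology sequence gives $\HH^{-1}(C')\cong\Ker f$. As $C'$ and $C$
agree in degrees $\le-1$, we have
$\HH^{-1}(C')\subset\Cok d_{C'}^{-2}=\pKer f$.
\end{pf}

\section{Representation by monomorphisms and its obstruction}

This section needs no hypothesis on $Q$.

\begin{Prop}[{\cite[Theorem 3.9]{K}, \cite[Theorem 3.3]{O}}]\label{crit}
A morphism $f:A\to B$ is rbm exactly when $\Ker f\cap t(A)=0$.
\end{Prop}

\begin{pf}
Suppose $\beta f=f'\alpha$ in $\smodR$, where $f'$ is injective and
$\alpha,\beta$ are stable isomorphisms. By Lemma~\ref{t}, $t(\alpha)$ is
bijective and $t(\beta)t(f)=t(f')t(\alpha)$. The right side is injective,
so $\Ker f\cap t(A)=\Ker t(f)=0$.

Conversely, take $\epsilon:A\to P$ with $P$ projective and
$\Ker\epsilon=t(A)$. The map $\binom{f}{\epsilon}:A\to B\oplus P$ has kernel
$\Ker f\cap t(A)$. It is projective-stably equivalent to $f$ through the
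identity of $A$ and the inclusion $B\to B\oplus P$.
\end{pf}

A short exact sequence is {\em perfect} when it stays exact under $(-)^*$.
Kato also showed that an rbm map has an essentially unique perfect
representative. We include a direct proof, although Section~4 does not use it.

\begin{Th}[{\cite[Theorem 3.9]{K}}]\label{perfect}
Let $f:A\to B$ be rbm. Put $F=F_A^1$, and let $\epsilon:A\to F$ be induced by
the differential of $F_A$.
\begin{enumerate}
\item There is a perfect exact sequence
\[ \theta_f:\quad 0\to A\xrightarrow{\binom{f}{\epsilon}}B\oplus F
   \to\pCok f\to0. \]
\item Let $\sigma:0\to A\xrightarrow{\binom{f}{q}}B\oplus P\to Z\to0$ be exact
with $P$ projective. Then there are a morphism
$(1_A,\,1_B\oplus h,\,\gamma):\theta_f\to\sigma$ and an exact sequence
\[ 0\to F\to\pCok f\oplus P\xrightarrow{(\gamma\ \star)}Z\to0. \]
\item If $\sigma$ is perfect, then
\[ \theta_f\oplus(0\to0\to P\xrightarrow{1}P\to0)\ \cong\
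   \sigma\oplus(0\to0\to F\xrightarrow{1}F\to0). \]
\end{enumerate}
\end{Th}

\begin{pf}
1) The map $\binom{f}{\epsilon}$ is injective by Proposition~\ref{crit}, and
its dual is surjective because $\epsilon^*$ is. Dividing $C^0=F\oplus F_B^0$
first by the image of $F_B^{-1}$ identifies $\pCok f$ with the cokernel of
$\binom{-\epsilon}{f}:A\to F\oplus B$, hence with that of
$\binom{f}{\epsilon}$.

2) As $\epsilon^*$ is surjective and $P$ is projective, $q=h\epsilon$ for some
$h:F\to P$. This gives the morphism $\theta_f\to\sigma$. Consider
\[ m=(f,\epsilon,q):A\to B\oplus F\oplus P. \]
The automorphism $(b,x,y)\mapsto(b,x,y+hx)$ carries $(f,\epsilon,0)$ to $m$,
so $\pCok f\oplus P\cong\Cok m$. Dropping the middle coordinate gives an
epimorphism $\Cok m\to Z$ that restricts to $\gamma$ on $\pCok f$. Its kernel
is the image of $F$, and $F\cap m(A)=0$ because $\binom{f}{q}$ is injective.

3) Now $\epsilon=k\binom{f}{q}$ for some $k:B\oplus P\to F$, and the
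automorphism $(b,x,y)\mapsto(b,x+k(b,y),y)$ carries $(f,0,q)$ to $m$.
Thus $(f,\epsilon,0)$ and $(f,0,q)$ differ by an automorphism of their target,
which is the assertion.
\end{pf}

\section{Representation by monomorphisms and torsionless kernels}

It remains to compare $\Ker f\cap t(A)$ with $t(\Ker f)$. The Gorenstein
hypothesis enters only through the following familiar fact.

\begin{Lem}\label{inj}
If $Q$ is Gorenstein, then it is an injective $R$-module.
\end{Lem}

\begin{pf}
A maximal ideal $\mathfrak m$ of $Q$ consists of zero-divisors, so it is an
associated prime and $Q_{\mathfrak m}$ has depth zero. The self-injective
dimension of a Gorenstein local ring equals its depth
\cite[Theorem 3.1.17]{BH}. Hence $Q$ is self-injective, and
$\Hom_R(-,Q)\cong\Hom_Q(-\otimes_RQ,Q)$ is exact.
\end{pf}

\begin{Lem}\label{key}
If $Q$ is Gorenstein, then $t(K)=K\cap t(A)$ for every submodule $K$ of a
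module $A\in\modR$.
\end{Lem}

\begin{pf}
The inclusion $\subset$ holds because $t$ is a functor. Let $x\in K$ lie
outside $t(K)$, and choose $u:K\to R$ with $u(x)\ne0$. By Lemma~\ref{inj},
$u$ extends to $v:A\to Q$. Since $A$ is finitely generated, $sv(A)\subset R$
for some non-zero-divisor $s\in R$. Then $sv\in A^*$ and $sv(x)=su(x)\ne0$,
so $x\notin t(A)$.
\end{pf}

\begin{Th}[{\cite[Theorem 4.10]{K}}]\label{main}
Let $Q$ be Gorenstein and let $f:A\to B$ be a morphism in $\modR$.
Then these seven conditions are equivalent.
\begin{enumerate}
\item $f$ is rbm.
\item $\Ker f$ is torsionless.
\item $\pKer f$ is torsionless.
\item $\HH^{-1}(C(f))=0$.
\item $\pKer f$ is stably isomorphic to $\Omega(\pCok f)$.
\item Some morphism projective-stably equivalent to $f$ has torsionless kernel.
\item Every morphism projective-stably equivalent to $f$ has torsionless kernel.
\end{enumerate}
\end{Th}

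\begin{pf}
1) $\Leftrightarrow$ 2). Lemma~\ref{key} gives $t(\Ker f)=\Ker f\cap t(A)$.
Apply Proposition~\ref{crit}.

1) $\Leftrightarrow$ 6) $\Leftrightarrow$ 7). By definition, condition 1)
depends only on the projective-stable class of $f$. Apply the equivalence just
proved to each member of that class.

1) $\Rightarrow$ 4). Combine Proposition~\ref{crit} with Lemma~\ref{cone}~1).

4) $\Rightarrow$ 5). Use the sequence (\ref{four}), in which $C^0$ is
projective.

5) $\Rightarrow$ 3). A syzygy is a submodule of a projective module, so
Lemma~\ref{t} applies.

3) $\Rightarrow$ 2). By Lemma~\ref{cone}~2), $\Ker f$ embeds in $\pKer f$.
\end{pf}

\begin{Rem}\rm
The proof uses that $Q$ is Noetherian, which is part of being Gorenstein.
That $R$ itself is Noetherian serves only to provide the standard resolutions
and syzygies occurring in the statement of 3)--5), and a map $A\to R^n$ with
kernel $t(A)$. Such a map exists in any case. Indeed, $Q$ is Artinian, so
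$A\otimes_RQ$ has finite length. The intersection of the submodules
$\Ker(u\otimes Q)$, $u\in A^*$, is therefore attained by finitely many forms
$u_1,\dots,u_n$. Taking inverse images in $A$ gives $t(A)=\bigcap_i\Ker u_i$.
Lemma~\ref{key} does not need $K$ to be finitely generated. So 1), 2), 6) and
7) are equivalent over every commutative ring with Gorenstein total ring of
fractions.
\end{Rem}

Linear forms also give the converse, which Kato attributes to Goto.

\begin{Cor}[{\cite[Corollary 4.11]{K}}]\label{conv}
These conditions on a commutative Noetherian ring $R$ are equivalent.
\begin{enumerate}
\item $Q$ is Gorenstein.
\item All morphisms in $\modR$ that have torsionless kernel are rbm.
\item $\Ext^1_R(M,R)^*=0$ for all $M\in\modR$.
\end{enumerate}
\end{Cor}

\begin{pf}
1) $\Rightarrow$ 2) is part of Theorem~\ref{main}.

2) $\Rightarrow$ 3). Let $\xi\in\Ext^1_R(M,R)$ be the class of
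$0\to R\to E\to M\to0$, and let $e\in E$ be the image of $1$. The map $E\to M$
is rbm, so $Re\cap t(E)=0$ by Proposition~\ref{crit}. In other words, the ideal
$I=\{u(e)\mid u\in E^*\}$ has zero annihilator. The exact sequence
$E^*\to R\to\Ext^1_R(M,R)$, in which $1\mapsto\xi$, shows that $I\xi=0$.
So for any linear form $\lambda$ on $\Ext^1_R(M,R)$ we get $I\lambda(\xi)=0$,
and hence $\lambda(\xi)=0$.

3) $\Rightarrow$ 1). A finitely generated module with zero dual is killed by a
non-zero-divisor \cite[Proposition 1.2.3]{BH}. Thus
$\Ext^1_Q(Q/JQ,Q)\cong\Ext^1_R(R/J,R)\otimes_RQ=0$ for each ideal $J$ of $R$.
Every ideal of $Q$ has the form $JQ$, so $Q$ is self-injective by Baer's
criterion, and therefore Gorenstein.
\end{pf}

\begin{Ex}\rm
Let $k$ be a field, $R=Q=k[x,y]/(x,y)^2$ and $A=R/(x)$. The natural map
$f:A\to k$ has kernel $yA\cong k$, which embeds in $R$. A linear form on $A$
sends $1$ into $(x,y)$ and so kills $yA$. Hence $t(\Ker f)=0$, while
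$\Ker f\cap t(A)=yA\ne0$. The conclusion of Lemma~\ref{key} fails, and $f$ is
not rbm.
\end{Ex}

\end{document}
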